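\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\oo}{\mathfrak o}
\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hH}{\widehat H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
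\newtheorem{rem}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{The local Torelli problem in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H10, 14H40, 14G17, 13A50}
\keywords{Torelli morphism, coarse moduli space, ordinary curve, modular invariants}

\begin{abstract}
The local Torelli problem asks whether the Torelli morphism $j:M_g\to A_g$ of coarse moduli spaces is an immersion. Oort and Steenbrink showed that it is one in characteristic $0$, and that it is not in characteristic $2$ when $g\ge5$. We treat the remaining characteristics. First, near an ordinary curve in odd characteristic $p$, the morphism $j$ is an immersion unless $p^2$ divides the order of the automorphism group. We then show (Theorem \ref{main-thm}) that $j$ is ramified at every ordinary curve whose automorphism group is $(\Z/p)^2$ and fixes at least $12$ points. Such curves exist in genus $11(p^2-1)$ and in every genus $g\ge 2p^2(p+4)$. Thus the answer is negative in every positive characteristic. Our results hold both for the coarse spaces over a field and for those over $\Z$.
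\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Torelli's theorem says that the morphism $j:M_g\to A_g$, which takes a curve to its polarized Jacobian, is injective. The \emph{local Torelli problem} asks whether $j$ is an immersion, that is, whether every regular function on the coarse space $M_g$ comes locally from $A_g$. This paper answers the question in odd characteristic $p$. The main results are Theorem \ref{main-thm}, by which $j$ is not an immersion when $g=11(p^2-1)$ or $g\ge2p^2(p+4)$, and Theorem \ref{cyclic-thm}, by which it is an immersion near every ordinary curve whose automorphism group has order not divisible by $p^2$. The counterexamples are ordinary and non-hyperelliptic. On the ordinary locus, both genus bounds have the best possible order of growth in $p$ (Corollary \ref{sharp-cor}).

Let $C$ be a non-hyperelliptic curve with automorphism group $G$. By Max Noether's theorem, the deformation ring $S$ of $C$ is a quotient of the deformation ring $R$ of its Jacobian. On coarse spaces we need the map of invariants $R^G\to S^G$ to be onto. When $p$ does not divide $|G|$ this follows by averaging. When it does, averaging is unavailable, but two kinds of invariants still lift for formal reasons: transfers from proper subgroups, and norms. This leaves two questions:
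\begin{itemize}
\item does the Jacobian supply any other invariants?
\item does $S$ have any others?
\end{itemize}

We study them for $C$ ordinary and $G=(\Z/p)^2$ acting with a fixed point. The answer to the first is no (Proposition \ref{period-prop}). The proof uses Serre--Tate coordinates on $R$, together with a normal form for the action of $G$ on the deformations of $C$ (Proposition \ref{normal-form}).

The answer to the second is yes, and it comes from a count of dimensions. For a linear action of $G$ in characteristic $0$, the codimension of the fixed locus $F_G$ is the sum of its codimensions in the fixed loci $F_H$ of the $p+1$ subgroups of order $p$. This is Borel's formula \cite{borel}. On the deformation space of $C$ the formula fails, by $p-2$ for each fixed point on the curve. Our Duality Lemma \ref{duality-lem} shows that a large enough failure forces the existence of an invariant which vanishes on $F_G$ and is not a sum of transfers. Such an invariant cannot come from the Jacobian.

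The local Torelli problem was studied by Oort and Steenbrink \cite{os}. They proved that $j$ is an immersion in characteristic $0$, and in odd characteristic $p$ at the curves with no automorphism of order $p$ (Corollary 3.2 there). They also proved that it is not an immersion for $p=2$ and $g\ge5$ (Corollary 5.3 there). See \cite{ricolfi} and \cite{mo} for later accounts. Sekiguchi \cite{sekiguchi} studied the effect of wild automorphisms on the coarse spaces, and Landesman \cite{landesman} settled the corresponding question for the stack of hyperelliptic curves, where the only failure is in characteristic $2$. To our knowledge, no point of ramification of $j$ was known in any odd characteristic.

Several of our tools are borrowed. Equivariant deformations of curves were studied by Bertin--M\'ezard \cite{bm}, and for ordinary curves by Cornelissen--Kato \cite{ck}, to whom the dimension formula in Proposition \ref{kernel-prop} is due. We need more than the fixed locus, namely the action on its formal neighborhood. Lemmas \ref{free-lem} and \ref{tate-module-lem} rest on facts found in Nakajima \cite{nak85} and K\"ock \cite{kock}, and the computation in Proposition \ref{cyclic-prop} goes back to Almkvist--Fossum \cite{af}. The idea of comparing local cohomology with group cohomology in modular invariant theory is due to Ellingsrud--Skjelbred \cite{es}, and products of Euler classes like the one in \S\ref{duality-sec} are standard in Smith theory.

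\bigskip\noindent
{\bf Coarse spaces and deformation rings}\ \ Throughout, $p$ is an odd prime and $k$ is an algebraically closed field of characteristic $p$. The ring $\oo$ is either $k$ or the ring of Witt vectors $W(k)$, and $M_g$, $A_g$ are the coarse spaces of the moduli stacks over $\oo$. The case $\oo=W(k)$ governs the Torelli morphism over $\Z$ and its fibre at $p$. Since coarse spaces need not commute with reduction modulo $p$, the two cases are different statements, and we prove both.

A \emph{curve} $C$ is smooth, projective and connected over $k$, of genus $g\ge2$ unless it appears as a quotient. We write $S$ and $R$ for the universal deformation rings over $\oo$ of $C$ and of its principally polarized Jacobian $J$. The automorphism group of the polarized Jacobian is generated by $\Gamma=\Aut(C)$ and $-1$, and $-1$ acts trivially on $R$. Hence the map induced by $j$ on completed local rings at $[C]$ is
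\[R^\Gamma\longrightarrow S^\Gamma,\]
and $j$ is unramified at $[C]$ iff this map is onto. As $j$ is injective, and finite over the open set of indecomposable polarized abelian varieties, this holds iff $j$ is an immersion near $[C]$.

\section{Transfers and norms}\label{transfer-sec}

We start by fixing notation and recalling two standard lemmas (compare \cite{broue} and \cite[\S3]{tv}). Let a finite abelian $p$-group $G\ne1$ act on a ring $A$. For $K\subset G$ and $x\in A^K$, the \emph{transfer} and the \emph{norm} of $x$ are
\[\Tr_K^G(x)=\sum_{\gamma\in G/K}\gamma x,\qquad N_K^G(x)=\prod_{\gamma\in G/K}\gamma x.\]
We omit $K$ when it is trivial. The transfers from proper subgroups span an ideal $\ft_G(A)$ of $A^G$, which contains $p$. The \emph{Brauer quotient} is
\[\Br_G(A)=A^G/\ft_G(A).\]
If $|G|=p$, this is the Tate cohomology group $\hH^0(G,A)$.

The inertia group of a prime $\fr$ of $A$ consists of the $\sigma\in G$ with $\sigma x-x\in\fr$ for all $x$. We let $F_K\subset\Spec A$ be the closed set of primes which contain $p$ and whose inertia group contains $K$. Thus $F_K$ is the fixed locus of $K$ \emph{in characteristic $p$}.

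\begin{lem}\label{support-lem}
Let $K\subset G$. Suppose that every prime of $A$ containing $p$ has inertia group inside $K$. Then $1\in\Tr_K^G(A^K)$, and $A^K$ is a cohomologically trivial $G/K$-module.
\end{lem}
\begin{proof}
The image of $\Tr_K^G$ is an ideal of $A^G$, so it is enough to see that it lies in no prime $\fr$ of $A$. If $p\notin\fr$, use $\Tr_K^G(1)$. If $p\in\fr$, then $G/K$ has trivial inertia at $\fr\cap A^K$ \cite[V, \S2.2]{bourbaki}. So the homomorphisms $A^K\to A/\fr$, $x\mapsto\gamma x$, are distinct for $\gamma\in G/K$, and their sum is nonzero by independence of characters. Finally, if $\Tr_K^G(x)=1$, the identity of $A^K$ is the trace of multiplication by $x$, which gives the last assertion.
\end{proof}

\begin{lem}\label{norm-lem}
\ \par
(i) The map $N^G:A\to\Br_G(A)$ is a ring homomorphism. It kills $p$ and every $\sigma x-x$.\par
(ii) Let $1\ne H\subset G$ and $y=N^H(x)+\Tr^H(x')$. Then $N_H^G(y)=N^G(x)$ in $\Br_G(A)$.\par
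(iii) Let $\mathfrak a$ be an ideal containing $p$ and every $\sigma x-x$. Then $\ft_G(A)\subset\mathfrak a$, and $N^G(x)\equiv x^{|G|}$ modulo $\mathfrak a$.
\end{lem}
\begin{proof}
Expand $N^G(x+x')$. The group $G$ permutes the choices of one summand from each factor. Only two choices are fixed, and they give $N^G(x)$ and $N^G(x')$. Every other orbit contributes a transfer from a proper subgroup. Since $N^G(\sigma x)=N^G(x)$, this proves (i). For (ii), expand $N_H^G(y)$ in the same way. A choice involving a conjugate of $x'$ is moved by $H$, so the only fixed choice gives $N^G(x)$. Part (iii) is clear.
\end{proof}

\section{Weak ramification and the deformation ring}\label{weak-sec}

Here we put the action of a $p$-group on the deformations of an ordinary curve into a normal form. After the ramification points are marked, the action becomes a product of a free permutation action and one explicit factor for each marked point.

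In this section and the next, $C$ is an ordinary curve and $G\ne1$ is an elementary abelian $p$-subgroup of $\Aut(C)$. Let $h$ be the genus of $C/G$, let $\Sigma$ be the set of points $P$ with stabilizer $G_P\ne1$, and let $n$ be the number of orbits in $\Sigma$. By a theorem of Nakajima \cite[Theorem 2]{nak87}, every $p$-group acting on an ordinary curve is \emph{weakly ramified}. This means that for a local coordinate $t$ at $P$,
\[\sigma t\equiv t+\phi_P(\sigma)t^2\pmod{t^3},\qquad\sigma\in G_P,\]
where $\phi_P:G_P\to k$ is an injective homomorphism. The different has exponent $2(|G_P|-1)$ at $P$, so
\begin{equation}\label{rh}
g-1=|G|(h-1)+\sum_{P\in\Sigma}(|G_P|-1).
\end{equation}

\begin{lem}\label{free-lem}
\ \par
(i) Let $P\in\Sigma$ and $k[[x]]=k[[t]]^{G_P}$. Then $tk[[t]]$ is free of rank $1$ over $k[[x]][G_P]$.\par
(ii) The $k[G]$-module $H^1(C,T_C(-3\Sigma))$ is free. So is $H^1(C,\cO_C(-\Sigma))$ if $\Sigma\ne\emptyset$.
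\end{lem}
\begin{proof}
(i) Put $e=|G_P|$. Since the different has exponent $2e-2$, the trace maps $tk[[t]]$ onto $xk[[x]]$ \cite[III, Prop.~7]{serre}. So the trace is nonzero on the $e$-dimensional module $tk[[t]]/xtk[[t]]$, which is therefore the regular representation. Now lift a generator.

(ii) Let $L$ be either line bundle. The vector field $\partial_x$ is invariant, and $t^3\partial_t\,k[[t]]=x^2\partial_x\cdot tk[[t]]$. So in both cases the completed stalk of $L$ at $P\in\Sigma$ is isomorphic to $tk[[t]]$ as a $G_P$-module. The Tate cohomology of the sections of $L$ over a $G$-stable affine open set is thus a finite module over the ring of invariant functions, all of whose completions vanish. As $H^0(L)=0$, a \v Cech complex for two such open sets shows that $\hH^*(G,H^1(L))=0$. For a $p$-group this implies freeness \cite[IX, Theorem 5]{serre}.
\end{proof}

Let $S'$ be the universal deformation ring of $C$ with the points of $\Sigma$ marked, and put $X'=\Spf S'$. The completed local ring of the universal curve over $S$ at $P$ has the form $S[[t_P]]$, and
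\[S'=S[[t_P:P\in\Sigma]].\]
The group $G$ acts on $S'$ and on the universal curve over it, permuting the marked sections. Let $I_P$ be the ideal of the section through $P$, and let $\psi_P=I_P/I_P^2$ be its cotangent line.

\begin{lem}\label{retract-lem}
The inclusion $S\subset S'$ has a $G$-equivariant $S$-linear retraction. In particular $\Br_G(S)\to\Br_G(S')$ is injective.
\end{lem}
\begin{proof}
The continuous $S$-linear retractions $S[[t_P]]\to S$ form a torsor under
\[M=\Hom_{\mathrm{cont}}(S[[t_P]]/S,\,S).\]
This module is $\m_S$-adically complete, with graded pieces $(\m_S^i/\m_S^{i+1})\otimes_kM_0$, where $M_0$ is the continuous dual of $k[[t]]/k\simeq tk[[t]]$. By Lemma \ref{free-lem}(i), $M_0$ is free over $k[G_P]$. Hence $H^1(G_P,M)=0$, and there is a $G_P$-equivariant retraction. Choose one for one point in each orbit, transport it to the other points by $G$, and take the tensor product.
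\end{proof}

We now describe the local factors. For a finite group $K$ with augmentation ideal $\Delta_K\subset\oo[K]$, put
\[\PP_K=\Proj\Sym\Delta_K.\]
This space parametrizes the nonconstant tuples $(x_\sigma)_{\sigma\in K}$ of points on an affine line, up to affine transformations. The linear form $\sigma-1$ corresponds to $x_\sigma-x_1$. The homomorphism $\phi_P$ is a $k$-point of $\PP_{G_P}$ fixed by $G_P$, and we let $D_P$ be the completed local ring there. Put
\[D=\widehat{\bigotimes}_{P\in\Sigma}D_P.\]
The group $G$ acts on $D$ by tensor induction from one point in each orbit.

\begin{prop}\label{normal-form}
There is a $G$-equivariant isomorphism
\[S'\simeq D[[\gamma z_i:\gamma\in G,\ 1\le i\le f]],\qquad f=3h-3+2n,\]
where $G$ permutes the variables freely. Under it, $\cO(1)$ on $\PP_{G_P}$ corresponds equivariantly to $\psi_P$.
\end{prop}
\begin{proof}
The splittings of $I_P/I_P^3\to\psi_P$ form an affine line bundle $\cA_P\to X'$, which is a torsor under $\Hom(\psi_P,\psi_P^2)=\psi_P$. Its closed fibre $A_P$ is an affine line over $k$, on which $G_P$ acts by the translations $\phi_P$.

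In each orbit choose a point $P$ and a section $s$ of $\cA_P$. For $\gamma\in G$, the translate $\gamma s$ is a section of $\cA_{\gamma P}$. In this way each of the affine line bundles in the orbit receives $|G_P|$ disjoint sections, indexed by a coset of $G_P$. These tuples define a $G$-equivariant homomorphism $D\to S'$. On the factor at $P$, it is given by the map
\[\Delta_{G_P}\to\psi_P,\qquad \sigma-1\mapsto\sigma s-s,\]
which identifies $\cO(1)$ with $\psi_P$.

We claim that the induced map $\rho:TX'\to TD$ on tangent spaces of the special fibres is onto, with free kernel. To see this, work over $k$. Let $\widetilde X\to X'$ classify the isomorphisms of affine line bundles $\cA_P\simeq A_P\times X'$, for all $P\in\Sigma$, that are the identity on the closed fibre. The group $G$ acts on $\widetilde X$ by transport of structure.

Such an isomorphism amounts to a generator of $\psi_P$ and a splitting, that is, to a generator of $I_P/I_P^3$. So $\widetilde X$ classifies the deformations of $C$ together with an embedding of the constant scheme $3\Sigma$. Its tangent space is $H^1(T_C(-3\Sigma))$.

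The sections $\gamma s$ give a $G$-equivariant map from $\widetilde X$ to the product, over the chosen points $P$, of the spaces $\prod_{\gamma\in G}A_{\gamma P}$. The tangent space $V$ of this product at the image of the closed point is $k[G]^n$. The map also commutes with the formal group of affine transformations of all the lines $A_P$. That group acts freely on both sides, with quotients $X'$ and $\Spf D$. If $\fb$ is its Lie algebra, we get a diagram of $k[G]$-modules with exact rows
\[\begin{CD}
0@>>>\fb@>>>H^1(T_C(-3\Sigma))@>>>TX'@>>>0\\
@.@|@VV{\tilde\rho}V@VV{\rho}V\\
0@>>>\fb@>>>V@>>>TD@>>>0.
\end{CD}\]

An invariant vector of $V$ is an infinitesimal translation on each line. Hence $\fb$ contains the socle $V^G$. By Lemma \ref{free-lem}(ii), the module $H^1(T_C(-3\Sigma))$ is free, hence injective. So the inclusion of $\fb$ in it extends to a map $\alpha$ from $V$. Then $\tilde\rho\alpha$ is the identity on the socle of $V$, so it is bijective. Thus $\tilde\rho$ is a split surjection with free kernel. As $\rho$ has the same kernel and cokernel, the claim follows.

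Dually, the relative cotangent space of $S'$ over $D$ is a free $k[G]$-module. Lifting a basis of it to elements $z_i\in\m_{S'}$ gives the isomorphism. Comparing dimensions,
\[3g-3+|\Sigma|=\sum_{P\in\Sigma}(|G_P|-2)+f|G|,\]
and \eqref{rh} gives the value of $f$.
\end{proof}

\section{Norms on the deformation ring}\label{norm-sec}

With the normal form in hand, we can determine the subring of norms in $\Br_G(S)$. For a group of order $p$ it is the whole ring, and this yields our positive result on the Torelli morphism. We keep the notation of \S\ref{weak-sec}. For an orbit $O\subset\Sigma$, write $p^{r_O}$ for the order of its stabilizers.

\begin{prop}\label{kernel-prop}
Let $\fp_G$ be the kernel of $N^G:S\to\Br_G(S)$. Then:\par
(i) $S/\fp_G$ is a power series ring over $k$ in
\[3h-3+\sum_O(r_O+1)\]
variables, and $F_G=\Spec S/\fp_G$.\par
(ii) Over $F_G$, each $P\in\Sigma$ extends to a section fixed by $G_P$.\par
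(iii) The tangent space of $F_G$ contains $\Tr^G(\xi)$ for every $\xi\in H^1(C,T_C)$.
\end{prop}
\begin{proof}
For $P\in\Sigma$ choose a generator $\ell_P$ of $\psi_P$, and put
\[\mu_{P,\sigma}=\sigma(\ell_P)/\ell_P\in S',\qquad\sigma\in G_P.\]
Let $\fp'\subset S'$ be the ideal generated by $p$, all the elements $\gamma x-x$, and all the $\mu_{P,\sigma}-1$. It does not depend on the $\ell_P$. We have $N^{G_P}(\mu_{P,\sigma})=1$, and so $N^G(\mu_{P,\sigma})=1$. By Lemma \ref{norm-lem}(i), the map $N^G:S'\to\Br_G(S')$ kills $\fp'$.

We compute $S'/\fp'$ from Proposition \ref{normal-form}. On $\PP_{G_P}$, take $\ell_P$ to be the linear form $\sigma_0-1$ for some $\sigma_0\ne1$. Use the affine coordinates $y_\sigma=(\sigma-1)/\ell_P$, so that $y_1=0$ and $y_{\sigma_0}=1$. For $\sigma,\tau\in G_P$ we have
\[\mu_{P,\tau}=y_{\tau\sigma_0}-y_\tau,\qquad \tau(y_\sigma)=(y_{\tau\sigma}-y_\tau)/\mu_{P,\tau}.\]
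So the equations $\mu_{P,\tau}=1$ and $\tau(y_\sigma)=y_\sigma$ are together equivalent to $y_{\tau\sigma}=y_\tau+y_\sigma$. Modulo $p$, these define the linear space $\PP(\Hom(G_P,k))$, of dimension $r_O-1$. The other generators of $\fp'$ identify the factors of $D$ within each orbit, and identify $\gamma z_i$ with $z_i$. Hence $S'/\fp'$ is a power series ring over $k$ in $f+\sum(r_O-1)$ variables, which is the number in (i). In particular it is reduced, so Lemma \ref{norm-lem}(iii) shows that $\fp'$ is the whole kernel of $N^G$ on $S'$.

Next take $\ell_P=dt_P$. Then
\[\mu_{P,\sigma}\equiv1+2\phi_P(\sigma)t_P\pmod{(\m_S,t_P^2)}.\]
As $p$ is odd, $\fp'$ and $\m_S$ generate $\m_{S'}$. So $S\to S'/\fp'$ is onto. By Lemma \ref{retract-lem} its kernel is $\fp_G$, whence
\begin{equation}\label{same-fix}
S/\fp_G=S'/\fp'.
\end{equation}
By Lemma \ref{norm-lem}(i), the zero set of $\fp_G$ lies in $F_G$. By Lemma \ref{norm-lem}(iii), every element of $\fp_G$ vanishes on $F_G$. This proves (i), and (ii) follows from \eqref{same-fix}.

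For (iii), lift $\xi$ to $\xi'\in TX'$. The vector $\Tr^G\xi'$ is invariant, so it kills every $d(\gamma x-x)$. Each $\mu=\mu_{P,\sigma}$ has value $1$ at the closed point, so
\[\langle d\mu,\Tr^G\xi'\rangle=\langle d(N^G\mu),\xi'\rangle=0.\]
Thus $\Tr^G\xi'$ is tangent to $\Spec S'/\fp'$.
\end{proof}

\begin{prop}\label{cyclic-prop}
If $|G|=p$, every element of $S^G$ has the form $N^G(x)+\Tr^G(x')$ with $x,x'\in S$.
\end{prop}
\begin{proof}
We have $\Delta_G\simeq\oo[G]/(\sum\sigma)$. So $\PP_G$ is the hyperplane $\sum c_i=0$ in $\PP^{p-1}$, with the $c_i$ permuted cyclically, and $\phi_P$ is the point $(1:\dots:1)$. Let $D^\circ$ be the coordinate ring of the affine open set $\prod c_i\ne0$ of $\PP_G$. Let $Q_d$ be the module of homogeneous Laurent polynomials of degree $d$ in the $c_i$. There is an exact sequence of flat $\oo$-modules
\[0\to Q_{-1}\xrightarrow{\ \sum c_i\ }Q_0\to D^\circ\to0.\]
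The only invariant monomial of degree $0$ or $-1$ is $1$. Hence $Q_{-1}$ and $Q_0/\oo$ are free over $\oo[G]$. It follows that for every $\oo[G]$-module $M$, the natural map
\[\hH^0(G,M)\to\hH^0(G,D^\circ\otimes M)\]
is an isomorphism.

Apply this once for each point of $\Sigma$, starting from the polynomial ring $M=\oo[\gamma z_i]$. The invariant monomials of $M$ are the monomials in the $N^Gz_i$, and $G$ permutes the others freely. So
\[\hH^0\big(G,(D^\circ)^{\otimes\Sigma}\otimes M\big)=k[N^Gz_1,\dots,N^Gz_f].\]
By Proposition \ref{normal-form}, $S'$ is the completion of $(D^\circ)^{\otimes\Sigma}\otimes M$ at a fixed point. This completion is a flat base change over the ring of invariants, so
\[\Br_G(S')=k[[N^Gz_1,\dots,N^Gz_f]].\]
As $k$ is perfect, $N^G:S'\to\Br_G(S')$ is onto. By \eqref{same-fix}, its restriction to $S$ is still onto. Now apply Lemma \ref{retract-lem}.
\end{proof}

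\begin{thm}\label{cyclic-thm}
Let $C$ be an ordinary curve such that $p^2$ does not divide $|\Aut(C)|$. Then $j$ is an immersion near $[C]$.
\end{thm}
\begin{proof}
Put $B=S$ if $C$ is not hyperelliptic, and $B=S^\iota$ if $C$ has a hyperelliptic involution $\iota$. By Oort and Steenbrink \cite[\S\S2--3]{os}, the map $R\to B$ is onto when $\oo=k$. The case $\oo=W(k)$ follows by Nakayama's lemma, as $p$ is odd.

Let $H$ be a Sylow $p$-subgroup of $\Gamma=\Aut(C)$. Since $S^\Gamma=\Tr_H^\Gamma(B^H)$, it suffices to lift each $y\in B^H$ to $R^H$. We may assume that $|H|=p$. By Proposition \ref{cyclic-prop}, $y=N^H(x)+\Tr^H(x')$ with $x,x'\in S$. In the hyperelliptic case, Lemma \ref{norm-lem}(i) lets us replace $x$ by $(x+\iota x)/2$, at the cost of changing $x'$. We may then average $x'$ over $\iota$ as well. So we can take $x,x'\in B$. Lift them to $R$ and use the same formula.
\end{proof}

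\begin{cor}\label{sharp-cor}
The morphism $j$ is an immersion along the whole ordinary locus if $g<(p-1)^2$. The same holds if $g\equiv2\pmod p$ and $g<(p-2)(p^2-1)$.
\end{cor}
\begin{proof}
Suppose that a group of order $p^2$ acts faithfully on an ordinary curve, with $a$ fixed points and $b$ orbits of size $p$. The action is weakly ramified, so \eqref{rh} reads
\begin{equation}\label{rh2}
g-1=p^2(h-1)+(p^2-1)a+(p^2-p)b.
\end{equation}
The least positive value of the right side is $p^2-2p$, so $g\ge(p-1)^2$. If $g\equiv2\pmod p$, then $a\equiv-1\pmod p$. Hence $a\ge p-1$ and $g\ge(p-2)(p^2-1)$. In the stated ranges, therefore, Theorem \ref{cyclic-thm} applies to every ordinary curve.
\end{proof}

\section{Duality Lemma}\label{duality-sec}

This section contains the source of the invariants that do not come from the Jacobian. It makes no reference to curves. From now on $G=(\Z/p)^2$, and $H$ ranges over its $p+1$ subgroups of order $p$.

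Informally, the argument runs as follows. The top local cohomology of a regular local ring $A$ maps to $A$ with a shift by $\dim A$, and so carries Tate cohomology of negative degree to invariants. The kernel comes from the punctured spectrum, where only cyclic groups fix points. That kernel is killed by a cohomology class of $G$ whose degree is roughly $\sum\dim F_H$. If $\dim A$ is much larger than this sum, some invariant survives.

\begin{lem}[Duality Lemma]\label{duality-lem}
Consider the following data:
\begin{itemize}
\item a regular local ring $(A,\m)$ of dimension $d$ with an action of $G$, such that $A^G$ is noetherian, $A$ is finite over $A^G$, and $F_G=\{\m\}$;
\item a $G$-invariant additive map
\[\tau:E=H^d_\m(A)\to\Q/\Z\]
which is nonzero on the socle of $E$.
\end{itemize}
Put $c_H=\dim F_H$. Assume that the $c_H$ are not all zero, and that
\begin{equation}\label{defect}
d-\sum_Hc_H\ge3(p+1).
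\end{equation}
Then some element of $\m\cap A^G$ does not lie in $\ft_G(A)$.
\end{lem}
\begin{proof}
For a $G$-stable open set $V\subset\Spec A$, let $\hH^*(V)$ be the Tate hypercohomology of $G$ with coefficients in $R\Gamma(V,\cO)$. It is computed by the \v Cech complex of a finite cover of $V$ by sets $D(f)$ with $f\in A^G$. It is a module over $H^*(G,\Z)$, and it has Mayer--Vietoris sequences. By Lemma \ref{support-lem}, $\hH^*(V)=0$ if $V$ meets no $F_H$.

Let $U=\Spec A\setminus\{\m\}$. Let $u_H\in H^2(G,\Z)$ be inflated from a generator of $H^2(G/H,\Z)$, and put
\[e_1=\prod_Hu_H^{\lceil c_H/2\rceil}.\]

\emph{Step 1: the class $e_1$ kills $\hH^*(U)$.}
The sets $F_H$ are $G$-stable, and any two of them meet only in $\m$. So the invariants vanishing on $\bigcup_{H'\ne H}F_{H'}$ generate an ideal of definition on $F_H$. Choose $c_H$ of them, say $f_1,\dots,f_{c_H}$, that form a system of parameters there. Put $U_H=\bigcup_iD(f_i)$. This set contains $F_H\setminus\{\m\}$ and meets no other $F_{H'}$.

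The $U_H$, together with $U_0=U\setminus\bigcup F_H$, cover $U$. Neither $U_0$ nor the intersection of two members of this cover meets any $F_H$. Hence
\[\hH^*(U)=\bigoplus_H\hH^*(U_H).\]

Let $K$ and $K_H$ be the \v Cech complexes of $A$ and $A^H$ with respect to $f_1,\dots,f_{c_H}$. They lie in degrees $0,\dots,c_H-1$. By Lemma \ref{support-lem}, the terms of $K_H$ are cohomologically trivial for $G/H$. Therefore
\[H^i(G/H,K_H)=H^i(K_H^{G/H})=0\qquad\text{for }i\ge c_H.\]
It follows, by inflation, that $u_H^{\lceil c_H/2\rceil}$ maps to zero under $H^*(G,\Z)\to H^*(G,K_H)$. The action of $H^*(G,\Z)$ on $\hH^*(U_H)$ factors through this map, by way of the \v Cech cup product $K_H\otimes K\to K$. So $u_H^{\lceil c_H/2\rceil}$ kills $\hH^*(U_H)$, and Step 1 follows.

\emph{Step 2: there is a class $e_2\in H^*(G,\Z)$, restricting to zero on every proper subgroup, such that $e_1e_2$ has degree $d-1$ and is nonzero modulo $p$.}
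Recall that $H^*(G,\F_p)$ is the tensor product of an exterior algebra on classes $a_1,a_2$ of degree $1$ and a polynomial ring on their Bocksteins. Each $u_H$ reduces to a nonzero linear form in this polynomial ring, and so is not a zero-divisor modulo $p$. The integral Bockstein $w\in H^3(G,\Z)$ of $a_1a_2$ is nonzero modulo $p$. It restricts to zero on each $H$, because $H^3(H,\Z)=0$. The class $\prod_Hu_H$, of degree $2p+2$, also restricts to zero on each $H$.

We have $\deg e_1\le\sum c_H+p+1$. By \eqref{defect}, the required degree $d-1-\deg e_1$ is at least $2p+1$. According to its parity, take for $e_2$ either $w$ or $\prod_Hu_H$, multiplied by a suitable power of one $u_H$.

\emph{Step 3: the invariant.}
The socle of $E$ is a line over the residue field of $A$, which has characteristic $p$. The $p$-group $G$ acts linearly on this line, hence trivially. So we have $G$-maps
\[\F_p\to E\xrightarrow{\ \tau\ }\Q/\Z\]
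whose composite is injective. By Tate duality \cite[VI.7]{brown}, there is a class $\xi_0\in\hH^{-d}(G,\F_p)$ with $e_1e_2\xi_0\ne0$ in $\hH^{-1}(G,\F_p)$. The latter group is $\F_p$, and it injects into $\hH^{-1}(G,\Q/\Z)=p^{-2}\Z/\Z$. Hence the image $\xi\in\hH^{-d}(G,E)$ of $\xi_0$ satisfies
\begin{equation}\label{nonzero}
e_1e_2\,\xi\ne0.
\end{equation}

Since $A$ is regular, $R\Gamma_\m(A)=E[-d]$. This gives an exact sequence of $H^*(G,\Z)$-modules
\[\hH^{i-1}(U)\to\hH^{i-d}(G,E)\to\hH^i(G,A)\to\hH^i(U).\]
Let $y\in A^G$ represent the image of $\xi$ in $\hH^0(G,A)$.

Suppose that $y\in\ft_G(A)$. Then its class is a sum of corestrictions from proper subgroups, and $e_2y=0$ by the projection formula. So $e_2\xi$ comes from $\hH^*(U)$. By Step 1, $e_1e_2\xi=0$, which contradicts \eqref{nonzero}. Thus $y\notin\ft_G(A)$.

Finally, take $H$ with $c_H>0$, and take $f\in\m\cap A^G$ not vanishing identically on $F_H$. The class of $y$ is zero in $\hH^0(U)$, so $y\in\Tr^G(A_f)$. Every such trace vanishes on $F_H\cap D(f)$, which is not empty. Hence $y\in\m$.
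\end{proof}

The map $\tau$ is available whenever the group preserves a volume form.

\begin{lem}\label{residue-lem}
Let $G$ act $\oo$-linearly on $B=\oo[[t_1,\dots,t_N]]$, fixing a generator of $\omega_B=\bigwedge^N\widehat\Omega^1_{B/\oo}$. Let $\fp$ be a $G$-stable prime of height $d$. Then there is a $G$-invariant additive map $H^d_\fp(B_\fp)\to\Q/\Z$ which is nonzero on the socle.
\end{lem}
\begin{proof}
Choose a power series ring $B_0\subset B^G$ over $\oo$ such that $B$ is finite over $B_0$, and hence free. Duality for finite morphisms \cite[III]{rd} gives a canonical isomorphism
\[\Hom_{B_0}(B,B_0)\simeq\omega_B\otimes_{B_0}\omega_{B_0}^{-1}.\]
So there is a $G$-invariant form $\tau_0:B\to B_0$ that generates $\Hom_{B_0}(B,B_0)$ as a $B$-module.

Put $\fq=\fp\cap B_0$ and $I=H^d_\fq((B_0)_\fq)$. The form $\tau_0$ identifies $B\otimes_{B_0}I$ with $\Hom_{B_0}(B,I)$, and it identifies $\tau_0\otimes1$ with evaluation at $1$. Hence the invariant map $\tau_0\otimes1:B\otimes I\to I$ kills no nonzero $B$-submodule. Now $B\otimes I$ is the direct sum of the modules $H^d_{\fp'}(B_{\fp'})$ over the primes $\fp'$ above $\fq$. Restrict $\tau_0\otimes1$ to the summand of $\fp$. Then compose with a character of $I$ that is nonzero on the image of the socle.
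\end{proof}

\section{Invariants coming from the Jacobian}\label{period-sec}

We return to curves and show that, modulo transfers, the Jacobian contributes only norms. In this section $C$ is ordinary, and $G=(\Z/p)^2\subset\Aut(C)$ has at least one fixed point.

Let $T=T_pJ(k)$ be the Tate module and put $\Lambda=\Sym^2_{\Z_p}T$. We use two facts from Serre--Tate theory \cite[\S\S2--3]{katz}. Both are functorial in the polarized abelian variety, and hence $G$-equivariant.
\begin{itemize}
\item The deformation space of the polarized Jacobian is $\Hom(\Lambda,\widehat{\mathbb G}_m)$. In other words, $R$ is the completed group algebra
\[R=\varprojlim\oo[\Lambda/p^n\Lambda].\]
We write $[\chi]\in R$ for the unit given by $\chi\in\Lambda$.
\item The Hodge bundle over $R$ is $T\otimes_{\Z_p}R$.
\end{itemize}

\begin{lem}\label{volume-lem}
The group $G$ fixes a generator of $\omega_S$.
\end{lem}
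\begin{proof}
By Kodaira--Spencer, $\omega_S$ is the determinant of the bundle of quadratic differentials. By Mumford's isomorphism on the moduli stack \cite[Theorem 5.10]{mumford}, this is the thirteenth power of the determinant of the Hodge bundle. So $\omega_S\simeq(\det T)^{\otimes13}\otimes S$ equivariantly. The group $\Z_p^\times$ has no element of order $p$, so $G$ acts trivially on $\det T$.
\end{proof}

\begin{lem}\label{tate-module-lem}
We have $\Lambda^G=\sum_H\Tr_H^G(\Lambda^H)$.
\end{lem}
\begin{proof}
Apply the Artin--Schreier sequence to $\cO_C(-\Sigma)$. It shows that $H^i_c(C\setminus\Sigma,\F_p)=0$ for $i\ne1$. It also identifies $H^1_c(C\setminus\Sigma,\F_p)\otimes k$ with the Frobenius-semisimple part of $H^1(\cO_C(-\Sigma))$. That part is a direct summand, so it is free by Lemma \ref{free-lem}(ii). Hence $H^1_c(C\setminus\Sigma,\Z_p)$ is free over $\Z_p[G]$, and so is its dual $L$.

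Dualizing the cohomology sequence of the pair $(C,\Sigma)$ gives
\[0\to T\to L\to\Pi\to0,\qquad\Pi=\ker(\Z_p[\Sigma]\to\Z_p).\]
Since $\Sigma$ contains a fixed point, $\Pi$ is a permutation module. Shifting dimensions twice gives isomorphisms
\[\hH^0(K,T\otimes T)\simeq\hH^{-2}(K,\Pi\otimes\Pi)=H_1(K,\Pi\otimes\Pi)\]
for all $K\subset G$, compatible with corestriction.

The module $\Pi\otimes\Pi$ is a sum of modules $\Z_p[G/K']$. By Shapiro's lemma, $H_1(G,\Z_p[G/K'])=K'$, and this group is generated by its subgroups of order $p$. So $\hH^0(G,T\otimes T)$ is generated by corestrictions from the groups $H$. The same then holds for the direct summand $\Lambda$ of $T\otimes T$.
\end{proof}

\begin{prop}\label{period-prop}
The image of $R^G$ in $\Br_G(S)$ is contained in $N^G(S)$.
\end{prop}
\begin{proof}
By Lemma \ref{norm-lem}(i), $N^G(S)$ is a subring of $\Br_G(S)$, and it contains $k$ because $k$ is perfect. It is also closed. Indeed, suppose that $N^G(x_i)$ converges. Then so does its image $x_i^{p^2}$ in the power series ring $S/\fp_G$. Hence $x_i$ converges modulo $\fp_G$, and the norm of its limit is the limit of the $N^G(x_i)$.

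Let $\chi\in\Lambda^G$. By Lemma \ref{tate-module-lem}, we can write
\[[\chi]=\prod_HN_H^G([\chi_H]),\qquad\chi_H\in\Lambda^H.\]
By Proposition \ref{cyclic-prop} for the group $H$, the image of $[\chi_H]$ in $S^H$ is a norm plus a trace. Lemma \ref{norm-lem}(ii) now shows that $[\chi]$ maps into $N^G(S)$.

Next let $y\in R^G$ be arbitrary. Its image in $\oo[\Lambda/p^{n+2}\Lambda]$ is a linear combination of orbit sums $\Tr_K^G[\bar\chi]$, where $K\subset G$ and $\bar\chi\in(\Lambda/p^{n+2}\Lambda)^K$. Since $p^2$ kills $H^1(K,\Lambda)$, the image of $\bar\chi$ in $\Lambda/p^n\Lambda$ lifts to some $\chi\in\Lambda^K$. The kernel of $R\to\oo[\Lambda/p^n\Lambda]$ lies in $\m_R^n$. Hence $y$ is an $\m_R$-adic limit of linear combinations of elements $\Tr_K^G[\chi]$ with $\chi\in\Lambda^K$.

Such an element maps to $0$ in $\Br_G(S)$ if $K\ne G$, and it maps into $N^G(S)$ if $K=G$. By the Artin--Rees lemma, the $\m_S$-adic topology on $S^G$ is its own adic topology. As $N^G(S)$ is closed, $y$ maps into it.
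\end{proof}

\section{The Torelli morphism: general case}\label{main-sec}

It remains to measure the failure of Borel's formula, and to find curves whose full automorphism group is $G=(\Z/p)^2$. For a faithful action of $G$ on an ordinary curve, let $a$ be the number of fixed points and $b$ the number of orbits of size $p$. The fixed loci $F_G\subset F_H$ in $\Spec S$ are smooth by Proposition \ref{kernel-prop}. Put
\[c_H=\dim F_H-\dim F_G.\]

\begin{lem}\label{borel-lem}
We have
\[(3g-3-\dim F_G)-\sum_Hc_H=(p-2)a.\]
If $a\ge2$, every $c_H$ is positive.
\end{lem}
\begin{proof}
Let $b_H$ of the orbits of size $p$ have stabilizer $H$, so that $\sum b_H=b$. Then $H$ has $a+pb_H$ fixed points. Comparing \eqref{rh} for $H$ with \eqref{rh2}, we find that the genus $h_H$ of $C/H$ satisfies
\[h_H-1=p(h-1)+(p-1)(a+b-b_H).\]
By Proposition \ref{kernel-prop},
\[\dim F_G=3(h-1)+3a+2b,\qquad\dim F_H=3(h_H-1)+2(a+pb_H).\]
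Therefore
\[c_H=3(p-1)(h-1)+(3p-4)a+(3p-5)b-(p-3)b_H,\]
which is at least $3p-5$ when $a\ge2$. Summing over $H$, and using \eqref{rh2} again, we get
\begin{align*}
\sum_Hc_H&=3(p^2-1)(h-1)+(3p^2-p-4)a+(3p^2-3p-2)b,\\
3g-3-\dim F_G&=3(p^2-1)(h-1)+(3p^2-6)a+(3p^2-3p-2)b.
\end{align*}
Subtracting gives the formula.
\end{proof}

\begin{lem}\label{exist-lem}
Let $a\ge3$ and $h,b\ge0$, and put
\[g=(p^2-1)(a-1)+p^2h+(p^2-p)b.\]
Then there is an ordinary curve of genus $g$ whose automorphism group is $G$ and fixes at least $a$ points.
\end{lem}
\begin{proof}
We first construct the action. A finite subgroup of $k$ acts on $k((t))$ by translating $1/t$, and this action is weakly ramified. Take an ordinary curve $Y$ of genus $h$ and a set $B$ of $a+b$ points on it. Prescribe a local extension of this kind at each point of $B$, with group $G$ at $a$ of the points and with a subgroup of order $p$ at the others.

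Since $H^2_{\text{\'et}}(Y,G)=0$, the map from $H^1_{\text{\'et}}(Y\setminus B,G)$ to the sum of the local Galois cohomology groups is onto. So these extensions come from a $G$-cover of $Y$ that is \'etale outside $B$. The cover is connected because $a>0$, and it has genus $g$ by \eqref{rh2}. The Deuring--Shafarevich formula for its $p$-rank has the same form as \eqref{rh}, so it is ordinary.

Now consider all ordinary curves of genus $g$ with a faithful $G$-action fixing at least $a$ points. Choose one, $C$, for which $\Gamma=\Aut(C)$ has the least order. The curve over the generic point $\fp_G$ of $F_G$ is ordinary, and $G$ fixes at least $a$ points on it by Proposition \ref{kernel-prop}(ii). Its geometric automorphism group is the inertia group of $\fp_G$ in $\Gamma$. Spread this curve out over a $k$-variety and specialize to a general closed point. This gives a curve of the kind under consideration, with an automorphism group of the same order. By minimality, $\Gamma$ acts trivially on $F_G$.

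By Proposition \ref{kernel-prop}(iii), $\Gamma$ therefore fixes $\Tr^G(\xi)$ for every $\xi\in H^1(T_C)=H^0(\omega_C^2)^\vee$. Take $\xi$ to be evaluation at a point $x\notin\Sigma$. Then $\Tr^G(\xi)$ is a combination, with nonzero coefficients, of the evaluations at the points of $Gx$. Since $g\ge p^2+2$, any $2p^2$ distinct points impose independent conditions on $H^0(\omega_C^2)$. Hence every $\gamma\in\Gamma$ preserves the orbit $Gx$. This holds for all $x\notin\Sigma$, so $\gamma$ agrees with some element of $G$ at infinitely many points. Thus $\Gamma=G$.
\end{proof}

\begin{thm}\label{main-thm}
Let $p$ be an odd prime, and let $\oo$ be $k$ or $W(k)$.\par
(i) Let $C$ be an ordinary curve whose automorphism group is $(\Z/p)^2$ and has $a$ fixed points, where
\[(p-2)a\ge3(p+1).\]
This holds, for instance, if $a\ge12$. Then the Torelli morphism $j:M_g\to A_g$ is ramified at $[C]$.\par
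(ii) Such curves exist for $g=11(p^2-1)$ and for every $g\ge2p^2(p+4)$. In these genera, $j$ is not an immersion.
\end{thm}
\begin{proof}
(i) Put $G=\Aut(C)$ and $A=S_{\fp_G}$. The prime $\fp_G$ is $G$-stable, so $A$ is the localization of $S$ at the invariants outside $\fp_G$. Hence $A^G$ is noetherian, $A$ is finite over it, and $\ft_G(A)=\ft_G(S)A^G$.

We check the other hypotheses of the Duality Lemma. In $\Spec A$, the set $F_G$ is the closed point and $F_H$ has dimension $c_H$. The dimension of $A$ is $3g-3-\dim F_G$ if $\oo=k$, and one more if $\oo=W(k)$. So Lemma \ref{borel-lem} gives \eqref{defect}, and it gives $c_H>0$ because $a\ge4$. Lemmas \ref{volume-lem} and \ref{residue-lem} provide $\tau$.

The Duality Lemma now applies. After clearing a denominator, it yields an element
\[y\in\fp_G\cap S^G,\qquad y\notin\ft_G(S).\]
Suppose that $y$ comes from $R^G$. By Proposition \ref{period-prop}, $y\equiv N^G(x)$ modulo $\ft_G(S)$ for some $x\in S$. By Lemma \ref{norm-lem}(iii), $x^{p^2}\in\fp_G$, and so $x\in\fp_G$. By the definition of $\fp_G$, this means that $N^G(x)\in\ft_G(S)$. Then $y\in\ft_G(S)$, a contradiction. So $R^G\to S^G$ is not onto.

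(ii) For the first value, apply Lemma \ref{exist-lem} with $a=12$ and $h=b=0$. Now let $g\ge2p^2(p+4)$. Choose $a$ with $12\le a\le p+11$ and $a\equiv1-g\pmod p$. Then $g-(p^2-1)(a-1)$ is divisible by $p$, and it is at least
\[2p^2(p+4)-(p^2-1)(p+10)=p(p-1)^2+10.\]
Every integer that is at least $(p-1)(p-2)$ has the form $ph+(p-1)b$ with $h,b\ge0$. So $g$ has the form required in Lemma \ref{exist-lem}.
\end{proof}

\begin{cor}\label{normal-cor}
In the genera of Theorem \ref{main-thm}(ii), the locus of Jacobians of smooth curves in $A_g$ over $k$ is not normal.
\end{cor}
\begin{proof}
The morphism $j$ is finite onto this locus. It is birational, since it is an immersion near curves without automorphisms. If the locus were normal, $j$ would be an isomorphism onto it.
\end{proof}

\begin{remarks}
(i) Combined with the results of \cite{os}, Theorem \ref{main-thm} shows that over an algebraically closed field, $j$ is an immersion for every $g$ iff the characteristic is $0$.\par
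(ii) For $p\ge11$, four fixed points suffice in Theorem \ref{main-thm}(i). So $j$ is then ramified already in genus $3(p^2-1)$.\par
(iii) By Corollary \ref{sharp-cor} and Theorem \ref{main-thm}, the least genus in which $j$ ramifies on the ordinary locus grows like $p^2$, and the greatest genus in which it does not grows like $p^3$. We have not determined the exact set of pairs $(g,p)$ for which $j$ is an immersion. In particular, our method says nothing about non-ordinary curves with an automorphism of order $p$.
\end{remarks}

\end{document}
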